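\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title{Stanley's h-vector conjecture and subdivisions of matroids of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $h$-vector of a matroid of corank $d$ with at most $d+3$ series classes is a pure $O$-sequence, as predicted by a conjecture of Stanley. This extends a theorem of Constantinescu, Kahle and Varbaro, who allowed $d+2$ classes. We also treat $d+4$ classes when the cosimplification has a basis whose fundamental circuits are all spanning. The corank and the sizes of the classes are arbitrary.
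\end{abstract}

\maketitle

\section{Introduction}
An \emph{order ideal} is a finite nonempty subset of $\mathbb{N}^d$ closed under decreasing coordinates. It is \emph{pure} if all of its maximal elements have the same degree (coordinate sum), and the sequence counting its elements by degree is then a \emph{pure $O$-sequence}. In 1977, Stanley proposed that $h$-vectors of independence complexes of matroids, with trailing zeros removed, are of this form.

\begin{conj}[\cite{Stanley}]\label{conj:Stanley}
The $h$-vector of every matroid is a pure $O$-sequence.
\end{conj}

The conjecture is known for cographic matroids \cite{Merino}, cotransversal matroids \cite{Oh13}, positroids \cite{HLO}, paving matroids \cite{MNRV}, matroids of corank two \cite{DKK}, and matroids of rank three \cite{HSZ,DKK} and four \cite{KS}. See \cite{Oh26} for recent work.

For a matroid $N$ on $E$ and $m\in\mathbb{Z}_{>0}^E$, the \emph{subdivision} $N^m$ is obtained by replacing each $e\in E$ with $m_e$ elements in series. Subdividing preserves the corank and makes the rank arbitrarily large, so results in bounded rank reach only finitely many subdivisions of a given matroid. Constantinescu, Kahle and Varbaro \cite{CKV} proved the conjecture for matroids of corank $d$ with at most $d+2$ series classes, that is, for all subdivisions of matroids of rank at most two. Our main result settles the next case.

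\begin{thm}\label{thm:three}
If $N$ has rank at most three, then the $h$-vector of every subdivision of $N$ is a pure $O$-sequence. Equivalently, Conjecture~\ref{conj:Stanley} holds for every coloop-free matroid of corank $d$ with at most $d+3$ series classes.
\end{thm}

Call a basis $F$ of $N$ \emph{free} if $F\cup\{v\}$ is a circuit for every $v\notin F$. With such a basis we can go one step further.

\begin{thm}\label{thm:four}
If $N$ has rank four and has a free basis, then the $h$-vector of every subdivision of $N$ is a pure $O$-sequence.
\end{thm}

Some comments on the scope of these theorems are in order.
\begin{enumerate}
\item No representability is assumed, and $N$ may have any number of elements, including parallel ones. Theorem~\ref{thm:three} applies to all finite projective planes. Theorem~\ref{thm:four} applies to every rank four matroid obtained by relaxing a circuit-hyperplane, such as the V\'amos matroid.
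\item Cographic matroids, cotransversal matroids and positroids are representable over $\mathbb{R}$. These classes therefore contain no subdivision of the Fano or V\'amos matroid.
\item We do not settle Conjecture~\ref{conj:Stanley} in general, nor do we treat all subdivisions of rank four matroids. Remark~\ref{rmk:limit} says which step is missing for the latter.
\end{enumerate}

\subsection{Local order ideals}
Fix a basis $F$ of $N$ and let $V=E\setminus F$. To each independent set $I\subset V$ we attach a matroid $M_I$ of rank $|I|$ on $F$. The $h$-polynomial of $N^m$ splits into one term for each $I$, and the sizes $m_v$ with $v\in V$ enter these terms only through explicit factors. It then suffices to find an order ideal in $\mathbb{N}^I$ for each $M_I$, in a way that is compatible with coordinate projections. Since $M_I$ has at most four elements, each of these order ideals can be taken to be a union of at most three boxes. We obtain compatibility by comparing them all with one family of ``greedy boxes''.

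The idea of indexing coordinates by the complement of a basis, and sorting monomials by independent subsets of that complement, is due to Klee and Samper \cite{KS}. Coordinates are indexed in the same way in \cite{Oh26}. The description of maximal monomials by ordered partitions of the series classes comes from \cite{CV,CKV}.

\subsection*{Organization}
In Section~\ref{sec:matroids} we define the matroids $M_I$ and decompose the $h$-polynomial. In Section~\ref{sec:boxes} we list the unions of boxes that we need and show how to glue them. Section~\ref{sec:greedy} introduces greedy boxes. We prove Theorem~\ref{thm:three} in Section~\ref{sec:three} and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

\section{Matroids and $h$-polynomials}\label{sec:matroids}
In this section we express the $h$-polynomial of a subdivision through matroids on a fixed basis. Our reference for matroid theory is \cite{Oxley}. We write $[k]=1+q+\cdots+q^{k-1}$, and we call $m(S)=\sum_{e\in S}m_e$ the \emph{weight} of $S$.

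\subsection{Subdivisions}
The $h$-vector of a matroid $L$ is the coefficient sequence of
$$h_L(q)=\sum_{S\text{ independent}}q^{|S|}(1-q)^{\rk(L)-|S|}.$$
This polynomial is unchanged by deleting a coloop, and subdividing a coloop produces only coloops. We may therefore assume from now on that \emph{$N$ has no coloops}. We write $\cl$ for the closure operator of $N$.

A subset of $N^m$ is independent exactly when the classes that it contains entirely form an independent set of $N$. Both matroids have corank $d=|E|-\rk(N)$. Grouping subsets by the classes they contain gives
\begin{equation}\label{eq:subdivision}
(1-q)^d\,h_{N^m}(q)=\sum_{U\text{ independent in }N}q^{m(U)}\prod_{e\in E\setminus U}(1-q^{m_e}).
\end{equation}

\subsection{The matroids $M_I$}
Fix a basis $F$ of $N$ and put $V=E\setminus F$, so that $|V|=d$. The letters $I$ and $J$ will always denote subsets of $V$ that are independent in $N$.

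\begin{defn}
Let $M_I$ be the dual of $(N/I)|_F$. For $v\in V$, let $C_v$ be the smallest subset of $F$ with $v\in\cl(C_v)$, and let $C_I=\bigcup_{v\in I}C_v$.
\end{defn}

Thus $M_I$ is a matroid of rank $|I|$ on $F$. By a \emph{class} of $M_I$ we mean a parallel class of non-loop elements.

\begin{lem}\label{lem:MI}
The matroids $M_I$ have the following properties.
\begin{enumerate}
\item If $J\subset I$, then every flat of $M_J$ is a flat of $M_I$.
\item The set of non-loops of $M_I$ is $C_I$, and its set of coloops is $F\cap\cl(I)$.
\item If $J=\{x,y\}$, then $C_y\setminus C_x$ is either empty or a class of $M_J$. All other classes are contained in $C_x$.
\item If $k\in F\setminus C_I$, then there is $z\in V\setminus I$ with $k\in C_z$, and $I\cup\{z\}$ is independent for any such $z$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the matroids $M_I$ and $M_J$ arise from $(N^*/(V\setminus I))\setminus J$ by deleting and by contracting $I\setminus J$, respectively. So $M_J$ is a quotient of $M_I$.

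For (2), an element $f$ is a loop of $M_I$ if and only if it is a coloop of $(N/I)|_F$. This means that $I\subset\cl(F\setminus f)$, or equivalently $f\notin C_I$. Likewise, $f$ is a coloop of $M_I$ if and only if it is a loop of $N/I$.

For (3), the set $F\setminus C_x$ of loops of $M_{\{x\}}$ is a proper flat of $M_J$ by (1). It therefore has rank at most one, and its non-loop elements form $C_y\setminus C_x$.

For (4), since $k$ is not a coloop of $N$, some $z\in V$ lies outside $\cl(F\setminus k)$. This flat contains $I$.
\end{proof}

\begin{defn}
For a matroid $M$ on $F$, let
$$g_M(q)=(1-q)^{-\rk(M)}\sum_{S\text{ spanning in }M}q^{m(F\setminus S)}\prod_{f\in S}(1-q^{m_f}).$$
\end{defn}

For $0<q<1$, the sum is the probability that a random subset of $F$ spans $M$, when each $f$ is omitted independently with probability $q^{m_f}$. The following is a weighted form of the decomposition used in \cite{KS}.

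\begin{prop}\label{prop:decomp}
We have
$$h_{N^m}(q)=\sum_{I}q^{m(I)}\,g_{M_I}(q)\prod_{v\in V\setminus I}[m_v].$$
\end{prop}
\begin{proof}
Every independent set of $N$ is uniquely of the form $I\cup(F\setminus S)$ with $S$ spanning in $M_I$. Group the terms of \eqref{eq:subdivision} according to $I$ and divide by $(1-q)^d$.
\end{proof}

\section{Unions of boxes}\label{sec:boxes}
In this section we realize $g_{M_I}$ by an order ideal for three types of matroids. We then give a criterion for assembling such order ideals into a pure one.

\subsection{Three families of corners}
Vectors are compared coordinatewise, $|a|$ is the coordinate sum of $a$, and $e_v$ is a standard basis vector. For $a\in\mathbb{Z}_{>0}^I$, let $\square(a)=\{p\in\mathbb{N}^I: p_v<a_v\text{ for all }v\in I\}$.

\begin{defn}
A \emph{set of corners} for $I$ is a nonempty set $\mathcal{A}_I\subset\mathbb{Z}_{>0}^I$ such that $|a|=m(C_I)$ for all $a\in\mathcal{A}_I$, and such that $P_I=\bigcup_{a\in\mathcal{A}_I}\square(a)$ satisfies
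$$\sum_{p\in P_I}q^{|p|}=g_{M_I}(q).$$
A vector $b$ indexed by a superset of $I$ \emph{fits on $I$} if $b|_I\le a$ for some $a\in\mathcal{A}_I$.
\end{defn}

Part (2) of the next lemma is the known corank two case of the conjecture \cite{DKK,CV}.

\begin{lem}\label{lem:corners}
Each of the following is a set of corners for $I$.
\begin{enumerate}
\item Suppose $M_I$ has exactly $|I|$ classes, indexed in any way as $(K_v)_{v\in I}$. Take the single vector $(m(K_v))_{v\in I}$.
\item Suppose $|I|=2$, and list the classes of $M_I$ in any order as $K_1,\ldots,K_s$. Take the vectors
$$\big(m(K_1\cup\cdots\cup K_i),\ m(K_{i+1}\cup\cdots\cup K_s)\big),\qquad 1\le i<s.$$
\item Suppose $M_I$ is loopless and $|F|=|I|+1$, so that $M_I$ has a unique circuit $Z$. Choose $o\in Z$ and a bijection $\phi:I\to F\setminus o$, and let $a=(m_{\phi(v)})_{v\in I}$. Take the vectors $a+m_oe_v$ with $\phi(v)\in Z$.
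\end{enumerate}
\end{lem}
\begin{proof}
In each case the coordinate sums equal $m(C_I)$, so it remains to compare generating functions.

In (1), a set spans if and only if it meets every class. Hence $g_{M_I}=\prod_v[m(K_v)]$, which is the generating function of the box.

In (2), sort the spanning sets by the first class $K_i$ that they meet. Such a set must also meet a later class, so
$$g_{M_I}=\sum_{i=1}^{s-1}q^{m(K_1\cup\cdots\cup K_{i-1})}\,[m(K_i)]\,[m(K_{i+1}\cup\cdots\cup K_s)].$$
The $i$th term counts the points that lie in the $i$th box and in no earlier box.

In (3), the spanning sets are $F$ and the sets $F\setminus f$ with $f\in Z$. Combining the terms for $F$ and $F\setminus o$ gives
$$g_{M_I}=\prod_{v\in I}[a_v]+\sum_{v:\,\phi(v)\in Z}q^{a_v}[m_o]\prod_{u\in I\setminus v}[a_u].$$
The first term counts $\square(a)$. The others count the pairwise disjoint sets $\square(a+m_oe_v)\setminus\square(a)$.
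\end{proof}

In particular, $\mathcal{A}_\emptyset$ consists of the empty vector, and $\mathcal{A}_{\{v\}}=\{m(C_v)\}$.

\subsection{Gluing}
\begin{prop}\label{prop:glue}
Suppose that sets of corners $\mathcal{A}_I$ are given for all $I$, and that the following conditions hold.
\begin{itemize}
\item[(R)] For every $v\in I$, every corner of $I$ fits on $I\setminus v$.
\item[(E)] If $C_I\ne F$, then every corner of $I$ is the restriction of a corner of some strictly larger independent subset of $V$.
\end{itemize}
Then the $h$-vector of $N^m$ is a pure $O$-sequence.
\end{prop}
\begin{proof}
For $u\in\mathbb{N}^V$, let $I(u)=\{v\in V:u_v\ge m_v\}$. Define
$$\Gamma=\big\{u\in\mathbb{N}^V: I(u)\text{ is independent and }(u_v-m_v)_{v\in I(u)}\in P_{I(u)}\big\}.$$
The points of $\Gamma$ with $I(u)=I$ are counted by the term for $I$ in Proposition~\ref{prop:decomp}. Hence $\sum_{u\in\Gamma}q^{|u|}=h_{N^m}(q)$.

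Let $u\in\Gamma$ with $u_v>0$. If $u_v\ne m_v$, then $I(u-e_v)=I(u)$, and $u-e_v\in\Gamma$ because $P_{I(u)}$ is an order ideal. If $u_v=m_v$, then $I(u-e_v)=I(u)\setminus v$, and $u-e_v\in\Gamma$ by (R). So $\Gamma$ is an order ideal.

For $a\in\mathcal{A}_I$, define $\widehat a\in\Gamma$ by $\widehat a_v=m_v+a_v-1$, where we set $a_v=0$ for $v\notin I$. Every point of $\Gamma$ lies below some $\widehat a$. By applying (E) repeatedly, we may choose $a\in\mathcal{A}_I$ with $C_I=F$. Then $|\widehat a|=m(E)-d$, so $\Gamma$ is pure.
\end{proof}

\section{Greedy boxes}\label{sec:greedy}
In this section we define a vector for each $I$ that can only decrease as $I$ grows. Fix a total order on $V$, and write $I_{<v}=\{u\in I:u<v\}$.

\begin{defn}
For $\lambda\in\mathbb{Z}_{>0}^F$, define $\beta_I^\lambda\in\mathbb{Z}_{>0}^I$ by
$$\beta_I^\lambda(v)=\min\big\{\theta: v\in\cl\big(I_{<v}\cup\{f\in F:\lambda_f\le\theta\}\big)\big\}.$$
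When $\lambda=m|_F$ we write $\beta_I$.
\end{defn}

It is immediate from the definition that
\begin{equation}\label{eq:mono}
\beta_I^\lambda|_J\le\beta_J^\lambda\ \text{ if }J\subset I,\qquad\qquad \beta_I^\lambda\le\beta_I^{\mu}\ \text{ if }\lambda\le\mu.
\end{equation}

\begin{lem}\label{lem:greedy}
There is a bijection $\psi$ from $I$ to a basis of $M_I$ of maximum $\lambda$-weight such that $\beta_I^\lambda(v)=\lambda_{\psi(v)}$ for all $v\in I$. If $x$ is the first element of $I$, then $\psi(x)$ is an element of $C_x$ of maximum $\lambda$-weight.
\end{lem}
\begin{proof}
Order $F$ so that $\lambda$ is weakly increasing. Let $\psi(v)$ be the first $f\in F$ with $v\in\cl(I_{<v}\cup F_{\le f})$. Then $\beta^\lambda_I(v)=\lambda_{\psi(v)}$, and $\psi(x)$ is the last element of $C_x$.

By the exchange property of closure, $\psi(v)=f$ if and only if
$$f\in\cl(I_{\le v}\cup F_{<f})\setminus\cl(I_{<v}\cup F_{<f}).$$
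Since $f\notin\cl(F_{<f})$, the map $\psi$ is a bijection onto $\{f\in F: f\in\cl(I\cup F_{<f})\}$. The complement of this set is the minimum weight basis of $(N/I)|_F$ produced by the greedy algorithm. So the set itself is a maximum weight basis of $M_I$.
\end{proof}

\begin{defn}
Let $J=\{x<y\}$. A pair $(A,B)$ of classes of $M_J$ is \emph{leading} if $A$ has maximum weight among the classes contained in $C_x$, and $B$ has maximum weight among the classes other than $A$.
\end{defn}

\begin{lem}\label{lem:leading}
Let $(A,B)$ be a leading pair for $J=\{x<y\}$. Suppose that $\lambda_f\le m(K)$ whenever $f$ lies in a class $K$ of $M_J$. Then for every $I\supset J$ we have
$$\beta_I^\lambda|_J\le(m(A),m(B)).$$
In particular, this bound holds for $\beta_I$.
\end{lem}
\begin{proof}
By \eqref{eq:mono} we may take $I=J$. Let $f=\psi(x)$ and $f'=\psi(y)$ be as in Lemma~\ref{lem:greedy}. These elements lie in different classes. The class of $f$ is contained in $C_x$, so $\lambda_f\le m(A)$. If $f'\notin A$, then $\lambda_{f'}\le m(B)$. If $f'\in A$, then $f'\in C_x$ and $f\notin A$, so $\lambda_{f'}\le\lambda_f\le m(B)$.
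\end{proof}

\section{Subdivisions in rank three}\label{sec:three}
In this section $N$ has rank at most three. We order $V$ so that $m(C_v)$ is weakly increasing. This choice allows the corners of a pair to respect the sets $C_v$ and the greedy boxes simultaneously.

\begin{lem}\label{lem:pairs}
Every $J=\{x<y\}$ has a set of corners with the following properties.
\begin{enumerate}
\item Every corner is $(m(S),m(T))$ for a partition $C_J=S\sqcup T$ into nonempty sets with $S\subset C_x$ and $T\subset C_y$.
\item If $J=\{u,v\}$, in either order, and $C_v\not\subset C_u$, then some corner has $u$-coordinate $m(C_u)$ and $v$-coordinate $m(C_v\setminus C_u)$.
\item For every $I\supset J$, the vector $\beta_I$ fits on $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X=C_x\setminus C_y$ and $Y=C_y\setminus C_x$. Each is empty or a class by Lemma~\ref{lem:MI}(3), and $m(X)\le m(Y)$ by our choice of order. In any leading pair $(A,B)$ we have $A\ne Y$, because $A\subset C_x$. We can also arrange that $B\ne X$. Indeed, if $X$ is nonempty, then $Y$ is a class other than $A$ of at least the same weight.

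We may therefore list the classes with $X$ first if it is nonempty, with $Y$ last if it is nonempty, and with $A$ before $B$. Apply Lemma~\ref{lem:corners}(2) to this list, assigning initial segments to $x$.

No proper initial segment meets $Y$ and no proper final segment meets $X$, which gives (1). Cutting the list just before $Y$ or just after $X$ gives (2). Cutting it between $A$ and $B$ gives a corner that is at least $(m(A),m(B))$, so (3) follows from Lemma~\ref{lem:leading}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We verify the hypotheses of Proposition~\ref{prop:glue}, using the corners of Lemma~\ref{lem:pairs} for pairs. Condition (R) is trivial for singletons, and holds for pairs by Lemma~\ref{lem:pairs}(1). Condition (E) holds for the empty set by Lemma~\ref{lem:MI}(4), and for singletons by Lemmas~\ref{lem:MI}(4) and~\ref{lem:pairs}(2). This completes the proof if $\rk(N)\le2$, since then every pair $J$ has $C_J=F$.

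Now let $\rk(N)=3$. If $|I|=3$, then $F$ is a basis of $M_I$. By Lemma~\ref{lem:corners}(1), any bijection $\phi:I\to F$ gives a set of corners consisting of the single vector $(m_{\phi(v)})_{v\in I}$. We distinguish two cases.

First suppose that $C_J=F$ for all pairs $J\subset I$. We take the corner $\beta_I$, which has the required form by Lemma~\ref{lem:greedy}. It satisfies (R) by Lemma~\ref{lem:pairs}(3).

Otherwise write $I=\{x,y,z\}$, in no particular order, so that $J=\{x,y\}$ has $C_J\ne F$. Since $M_J$ has rank two, $C_J=F\setminus k$ for some $k$, and $k\in C_z$ because $C_I=F$. By Lemma~\ref{lem:pairs}(1), the unique corner of $J$ comes from a bijection $\phi:J\to C_J$ with $\phi(x)\in C_x$ and $\phi(y)\in C_y$. Extend it by $\phi(z)=k$.

The resulting bijection does not depend on the choice of $J$. Indeed, suppose that $C_{\{x,z\}}$ also omits an element $k'$. Then every bijection with $\phi(v)\in C_v$ for all $v\in I$ sends $z$ to $k$ and $y$ to $k'$, so there is only one such bijection.

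The corner defined by $\phi$ restricts to the corner of $J$. It fits on $\{x,z\}$ by Lemma~\ref{lem:pairs}(2), because $\phi(x)\in C_x$ and $k\in C_z\setminus C_x$. It fits on $\{y,z\}$ for the same reason. This proves (R).

Finally, every pair $J$ with $C_J\ne F$ lies in an independent triple by Lemma~\ref{lem:MI}(4), and the corner of that triple restricts to the corner of $J$. This proves (E).
\end{proof}

\begin{exmp}
Let $N$ be the Fano matroid, with basis $F=\{1,2,3\}$ labelled so that $m_1\le m_2\le m_3$. Then $V=\{a<b<c<u\}$, where
$$C_a=\{1,2\},\quad C_b=\{1,3\},\quad C_c=\{2,3\},\quad C_u=\{1,2,3\}.$$
Write $12|3$ for the vector $(m_1+m_2,m_3)$, and similarly for other ordered partitions. The sets $I$ with $C_I=F$ have the following corners.
$$\begin{array}{c|l@{\qquad\quad}c|l@{\qquad\quad}c|l}
u&123&au&12|3&abu&2|3|1\\
ab&2|13,\ 12|3&bu&13|2&acu&2|3|1\\
ac&1|23,\ 12|3&cu&23|1&bcu&3|2|1\\
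bc&1|23,\ 13|2&&&&
\end{array}$$
For any values of $m_a,m_b,m_c,m_u$, these give the thirteen maximal elements of $\Gamma$. This agrees with the last entry of the $h$-vector $(1,4,10,13)$ of $N$.
\end{exmp}

\section{Subdivisions in rank four}\label{sec:four}
In this section $N$ has rank four and $F$ is a free basis. Thus $C_v=F$ for all $v\in V$, and $M_I$ is loopless for all nonempty $I$. We order $V$ arbitrarily.

For $J=\{x<y\}$, choose a leading pair $(A,B)$, which now consists of two heaviest classes of $M_J$. List the classes with $A$ first and $B$ last, and take the corners of Lemma~\ref{lem:corners}(2), assigning initial segments to $x$. We call $A$ and $B$ the \emph{end classes} of $x$ and $y$, and the other classes \emph{middle classes}. By Lemma~\ref{lem:leading}, for $I\supset J$ we have the following.
\begin{itemize}
\item[$(*)$] If the middle classes of $M_J$ have total weight at least $w\ge0$, then $\beta_I+we_v$ fits on $J$ for every $v\in I$.
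\end{itemize}
Indeed, the first and last corners add all of the middle classes to one coordinate.

\begin{prop}\label{prop:triples}
Every $I$ with $|I|=3$ has a set of corners that satisfies \textup{(R)} and for which $\beta_I$ fits on $I$.
\end{prop}
\begin{proof}
The matroid $M_I$ is loopless of rank three on four elements. It therefore has a unique circuit $Z$, and $|Z|\in\{2,3,4\}$. Let $\psi$ be the map of Lemma~\ref{lem:greedy} for $\beta_I$. Its image is $F\setminus o$, where $o$ is an element of $Z$ of minimum weight. We call the vectors
$$\beta_I+m_oe_v\qquad\text{with }\psi(v)\in Z$$
the \emph{standard corners}. They form a set of corners by Lemma~\ref{lem:corners}(3), and each is at least $\beta_I$. We will use repeatedly that for a pair $J\subset I$, every class of $M_J$ is a proper flat of $M_I$, by Lemma~\ref{lem:MI}(1).

\medskip\noindent\emph{Case 1: $|Z|=2$.}
Let $\lambda_f$ be the weight of the class of $f$ in $M_I$. By Lemmas~\ref{lem:greedy} and~\ref{lem:corners}(1), the single vector $\beta_I^\lambda$ forms a set of corners. It is at least $\beta_I$ by \eqref{eq:mono}. For a pair $J\subset I$, every class of $M_I$ lies in a class of $M_J$. Hence $\beta_I^\lambda$ fits on $J$ by Lemma~\ref{lem:leading}.

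\medskip\noindent\emph{Case 2: $|Z|=4$.}
Take the standard corners. Here $o$ has minimum weight in $F$, and for a pair $J\subset I$ every class of $M_J$ has at most two elements. If $M_J$ has at least three classes, then the corners fit on $J$ by $(*)$. Otherwise $M_J$ has two classes of size two, and Lemma~\ref{lem:leading} applies with $\lambda_f=m_f+m_o$. It shows that $\beta_I^\lambda=\beta_I+m_o(1,1,1)$ fits on $J$, so the standard corners do as well.

\medskip\noindent\emph{Case 3: $|Z|=3$.}
Write $F\setminus Z=\{k\}$. For a pair $J\subset I$, a class of $M_J$ that contains two elements of $Z$ must equal $Z$. Thus either the elements of $Z$ lie in three different classes, or the classes are $Z$ and $\{k\}$. In the second case we call $J$ \emph{collapsed}. If $J$ is not collapsed, then some middle class meets $Z$, so $(*)$ applies with $w=m_o$.

If $J$ is collapsed, then $k$ is a coloop of $M_J$, so $k\in\cl(J)$. If two pairs were collapsed, then since $I$ is independent, $k$ would be parallel in $N$ to their common element $v$. This contradicts $C_v=F$. So at most one pair is collapsed. If none is, the standard corners satisfy (R).

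Suppose then that $\{s<t\}$ is collapsed, and let $n$ be the third element of $I$. The only corner of $\{s,t\}$ is
\begin{equation}\label{eq:collapsed}
\big(\max(m(Z),m_k),\ \min(m(Z),m_k)\big).
\end{equation}
Every coordinate of a standard corner is at most the first entry of \eqref{eq:collapsed}. Put $r=\psi(t)$. By Lemma~\ref{lem:leading}, $m_r$ is at most the second entry. So the standard corners satisfy (R) if $r=k$, and also if $r\in Z$ and $m_r+m_o\le m_k$. It remains to treat the case
\begin{equation}\label{eq:hard}
r\in Z,\qquad m_o\le m_r\le m_k<m_r+m_o.
\end{equation}

Write $Z=\{o,r,r'\}$, and let $v=\psi^{-1}(k)$ and $v'=\psi^{-1}(r')$, so that $\{v,v'\}=\{s,n\}$. Exchange the values of $\psi$ at $t$ and $v$, and apply Lemma~\ref{lem:corners}(3) to the new bijection. In the coordinates $(t,v,v')$, this gives the two corners
$$(m_k,\ m_r+m_o,\ m_{r'})\qquad\text{and}\qquad(m_k,\ m_r,\ m_{r'}+m_o).$$
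By \eqref{eq:hard}, the first is at least $\beta_I=(m_r,m_k,m_{r'})$. We check (R) on each of the three pairs.

On $\{s,t\}$, the corner \eqref{eq:collapsed} equals $(m(Z),m_k)$ by \eqref{eq:hard}, so both new corners fit.

On $\{v,v'\}$, the new corners are bounded above by the restrictions of $\beta_I+m_oe_v$ and $\beta_I+m_oe_{v'}$, respectively. So they fit by $(*)$.

On $J=\{t,n\}$, let $\rho=r$ if $n=v$, and $\rho=r'$ if $n=v'$. We need a corner of $J$ with $t$-coordinate at least $m_k$ and $n$-coordinate at least $m_\rho+m_o$. Let $K_t$ and $K_n$ be the end classes of $t$ and $n$ in $M_J$. Lemma~\ref{lem:leading} and \eqref{eq:hard} give
$$m(K_t)\ge m_r,\qquad m(K_n)\ge m_\rho.$$
Since $J$ is not collapsed, $M_J$ has three or four classes. Each has weight at least $m_o$ by \eqref{eq:hard}. There are three possibilities.
\begin{itemize}
\item If there are four classes, take the corner that adds one middle class to each end class. Its coordinates are at least $m_r+m_o>m_k$ and $m_\rho+m_o$.
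\item If there are three classes and $m(K_t)\ge m_k$, take the corner that adds the middle class to $K_n$.
\item If there are three classes and $m(K_t)<m_k$, take the corner that adds the middle class to $K_t$. Its $t$-coordinate is at least $m_r+m_o>m_k$. The middle class is no heavier than $K_t$, so every element of weight at least $m_k$ lies in $K_n$. Each class contains exactly one element of $Z$, so $K_n=\{k,z\}$ for some $z\in Z$. If $m_\rho\le m_k$, then $m(K_n)\ge m_\rho+m_o$. If $m_\rho>m_k$, then $z=\rho$ and the same inequality holds.
\end{itemize}
This proves (R).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If $V$ is empty, then $h_{N^m}=1$. Otherwise $N$ has no coloops. Use the corners chosen above for pairs, and those of Proposition~\ref{prop:triples} for triples. For $|I|=4$, take the single corner $\beta_I$, which is allowed by Lemmas~\ref{lem:greedy} and~\ref{lem:corners}(1).

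Condition (R) holds for $|I|\le2$ because each singleton has the corner $m(F)$. It holds for triples by Proposition~\ref{prop:triples}. For $|I|=4$ and a triple $J\subset I$, we have $\beta_I|_J\le\beta_J$ by \eqref{eq:mono}, and $\beta_J$ fits on $J$ by the same proposition.

Condition (E) concerns only $I=\emptyset$, where it holds trivially. The theorem follows from Proposition~\ref{prop:glue}.
\end{proof}

\begin{rmk}\label{rmk:limit}
If $F$ is not free, then condition (E) prescribes the corners of certain pairs and triples. In rank three this does no harm, because nothing has to fit on a triple. In rank four, the greedy vector need not fit on a triple whose corner is prescribed in this way. We do not know whether (R) and (E) can always be satisfied together in that case.
\end{rmk}

\end{document}
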